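\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^{n}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{A short solution of the Monge problem with obstacles\\ and branching distance costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cavalletti's theorem that the Monge problem for the geodesic distance around a smooth compact convex obstacle in $\R^n$ has a solution whenever the first marginal is absolutely continuous. A Kantorovich potential defines a partial order. We write down an injective increasing real function $h$ for this order, and show that an optimal plan which maximizes the integral of $h(x)h(y)$ is induced by a map. The proof needs no disintegration, no measurable selection and no description of the geodesics on the obstacle. It therefore applies to nonconvex Lipschitz obstacles as well.

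We also give a shorter proof of Cavalletti's existence theorem in abstract branching geodesic spaces, from which he deduced the result on obstacles.
\end{abstract}

\section{Introduction}

The subject of this paper is the Monge problem for a distance whose geodesics may branch. Given a closed set $X\subset\R^n$, let $d_X(x,y)$ be the infimum of the Euclidean lengths of the Lipschitz curves that join $x$ to $y$ inside $X$. For Borel probability measures $\mu,\nu\in\Prob(X)$ we look for a solution of
\[
\min_{T:\,T_\sharp\mu=\nu}\int d_X(x,T(x))\,\mu(dx).
\]
The complement of $X$ is the obstacle. Two shortest paths can share an arc of its boundary and leave it at different points, so transport rays may merge and split.

We first recall some earlier work; \cite{Vil} is a general reference. For $X=\R^n$ and $\mu\ll\Leb$, the approach of Sudakov \cite{Sud} contained a gap. Existence was proved by Evans and Gangbo \cite{EG} for Lipschitz densities, and then by Caffarelli, Feldman and McCann \cite{CFM} and by Trudinger and Wang \cite{TW}. Feldman and McCann \cite{FM} treated Riemannian manifolds, Champion and De Pascale \cite{CDP} arbitrary norms, and Bianchini and Cavalletti \cite{BC} non-branching geodesic spaces.

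The selection of an optimal plan by a secondary variational problem comes from Ambrosio and Pratelli \cite{AP} and from Ambrosio, Kirchheim and Pratelli \cite{AKP}. Bernard and Buffoni \cite{BB} used it on compact Finsler manifolds without boundary to avoid disintegration: they prove directly that the points with more than one destination form a null set. Theirs is the argument closest to ours.

For a smooth compact convex obstacle, Cardaliaguet and Jimenez \cite{CJ} solved the problem with cost $d_X^2$, and Cavalletti \cite{Cav} solved it with cost $d_X$. We know of no other proof of the latter result. The proof in \cite{Cav} passes through an abstract existence theorem, which rests on two successive disintegrations and on measurable selection. Its hypotheses are then verified using the structure of the geodesics on the obstacle, a Lipschitz estimate from \cite{FM}, and the results of \cite{BC} on the measure contraction property.

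\subsection{Overview of the paper}

Our main purpose is a direct proof of the following statement. It contains the obstacle theorem of \cite[Section 7]{Cav}; see Corollary \ref{C:convex}.

\begin{theorem}\label{T:main}
Let $X\subset\R^n$ be a closed set such that $d_X$ is finite and continuous. Let $\mu,\nu\in\Prob(X)$ with $\mu\ll\Leb$ and $\mu(\partial X)=0$. Then there is a Borel map $T:X\to X$ with $T_\sharp\mu=\nu$ and
\[
\int d_X(x,T(x))\,\mu(dx)=\min_{\pi\in\Pi(\mu,\nu)}\int d_X\,d\pi .
\]
\end{theorem}

Let $u$ be a Kantorovich potential, and write $x\preceq y$ if $u(x)-u(y)=d_X(x,y)$. The proof has three steps.
\begin{enumerate}
\item We construct an \emph{injective} function $h:X\to[0,1]$ which is increasing for $\preceq$.
\item We maximize $\int h(x)h(y)\,d\pi$ over the plans concentrated on $\{x\preceq y\}$. For the resulting plan, a point lying on the way from $x$ to its destination $y$ has only destinations $y'$ with $h(y')\ge h(y)$.
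\item Consider the points which have destinations on both sides of a given level of $h$. By the second step, each of them is the origin of a short segment containing no other such point. An elementary volume argument shows that they form a null set.
\end{enumerate}

The new ingredient is the secondary cost. On $\{x\preceq y\}$ the usual choice $d_X^2$ equals $(u(x)-u(y))^2$, so it cannot distinguish two destinations that lie on different branches and have the same potential. Replacing $-u$ by $h$ removes this defect. Only an arbitrarily short initial piece of each geodesic is then used, and that piece does not touch the obstacle.

The scheme of the second step is that of \cite{AP,AKP,BB}. The third step combines the translation of sets along rays, as in \cite{BC,Cav}, with a special case of an observation in \cite[Section 4]{CavRCD}: transport segments of equal length are monotone for the quadratic cost. In contrast with \cite{BB}, we need neither the differentiability of $u$ nor a Lipschitz bound on the directions of the rays. The only result that we quote from the theory of transference plans is the textbook Theorem \ref{T:basic}.

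Theorem \ref{T:main} no longer depends on the abstract theorem of \cite{Cav}. Since that theorem has its own interest, we prove it too.

\begin{theorem}[{\cite[Theorem 1.2]{Cav}}, as made precise in Section 6 there]\label{T:abstract}
Let $(X,d)$ be a Polish space with a possibly branching Borel geodesic distance $d_N$, and let $\pi\in\Pi(\mu,\nu)$ be a $d_N$-cyclically monotone plan, in the setting of Section \ref{S:abstract}. If Assumptions \ref{A:1}, \ref{A:2} and \ref{A:3} hold, then there is a Borel map $T$ with $T_\sharp\mu=\nu$ and $\int d_N(x,T(x))\,\mu(dx)=\int d_N\,d\pi$.
\end{theorem}

Here the hypotheses are themselves expressed through a disintegration, and we keep Cavalletti's strategy of solving the problem on each chain of rays and gluing the solutions. The gain is that both the quotient map and the map on each chain are given by formulas, so that measurable selection is used only once.

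\subsection{Structure of the paper}

Section \ref{S:prelim} collects standard facts. Section \ref{S:selection} constructs $h$ and selects the plan. Section \ref{S:segments} contains the volume argument, and Section \ref{S:obstacle} completes the proof of Theorem \ref{T:main}. Section \ref{S:abstract} proves Theorem \ref{T:abstract} and is independent of Sections \ref{S:selection}--\ref{S:obstacle}.

\section{Preliminaries}\label{S:prelim}

\subsection{Plans and potentials}

Let $X$ be a Polish space. We denote by $\Pi(\mu,\nu)$ the set of probability measures on $X\times X$ with marginals $\mu$ and $\nu$, and by $P_1$ the projection on the first factor. A set $\Gamma\subset X\times X$ is \emph{$c$-cyclically monotone} if
\begin{equation}\label{E:cm}
\sum_{i=0}^I c(w_i,z_i)\le\sum_{i=0}^I c(w_{i+1},z_i),\qquad w_{I+1}:=w_0,
\end{equation}
for all $(w_0,z_0),\dots,(w_I,z_I)\in\Gamma$.

\begin{theorem}\label{T:basic}
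Let $c:X\times X\to[0,+\infty]$ be lower semicontinuous, and suppose that some plan in $\Pi(\mu,\nu)$ has finite cost. Then an optimal plan exists, and it is concentrated on a $\sigma$-compact $c$-cyclically monotone subset of $\{c<+\infty\}$.
\end{theorem}

See \cite[Theorem 4.1]{Vil} for existence, and \cite[Theorem 3.2]{AP} or \cite[Theorem 6.1.4]{AGS} for monotonicity. The set can be taken $\sigma$-compact by inner regularity.

If $u$ is $1$-Lipschitz for a finite distance $\rho$, put
\[
G_u:=\{(x,y):u(x)-u(y)=\rho(x,y)\},
\]
and write $x\preceq y$ for $(x,y)\in G_u$. The triangle inequality and the Lipschitz bound give
\begin{equation}\label{E:between}
x\preceq z\preceq y\quad\Longleftrightarrow\quad x\preceq y\ \text{ and }\ \rho(x,z)+\rho(z,y)=\rho(x,y).
\end{equation}
In particular $\preceq$ is a partial order. The next lemma is the classical construction of Rockafellar and R\"uschendorf (see \cite[Chapter 5]{Vil}). We include the proof because we make no moment assumptions.

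\begin{lemma}\label{L:potential}
Let $\rho$ be a finite Borel distance on a Borel set $D\subset X$, and let $\Gamma\subset D\times D$ be nonempty, Borel and $\rho$-cyclically monotone. Then there is a universally measurable $u:D\to\R$, $1$-Lipschitz for $\rho$, with $\Gamma\subset G_u$. Every plan concentrated on $G_u$ is optimal between its marginals for the cost $\rho$.
\end{lemma}

\begin{proof}
Fix $(w_0,z_0)\in\Gamma$ and set
\[
u(x):=\inf\Big\{\sum_{i=0}^I\big(\rho(w_{i+1},z_i)-\rho(w_i,z_i)\big):\ I\ge0,\ (w_i,z_i)\in\Gamma \text{ for } 1\le i\le I,\ w_{I+1}=x\Big\}.
\]
This is an infimum of $1$-Lipschitz functions, and $u(w_0)=0$ by \eqref{E:cm}. Hence $u$ is finite and $1$-Lipschitz. Each set $\{u<t\}$ is a countable union of projections of Borel sets, so it is universally measurable. Appending $(w,z)\in\Gamma$ to the chains that define $u(w)$ gives $u(z)\le u(w)-\rho(w,z)$. Thus $\Gamma\subset G_u$.

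Let $\sigma(G_u)=1$, let $\sigma'$ have the same marginals as $\sigma$, and put $u_j:=\max\{-j,\min\{u,j\}\}$. Then
\[
\int\big(u_j(x)-u_j(y)\big)\,d\sigma=\int\big(u_j(x)-u_j(y)\big)\,d\sigma'\le\int\rho\,d\sigma'.
\]
On $G_u$ the integrand is nonnegative and tends to $\rho$. Fatou's lemma gives $\int\rho\,d\sigma\le\int\rho\,d\sigma'$.
\end{proof}

\subsection{Monotone rearrangement}\label{Ss:rearr}

For $\kappa,\lambda\in\Prob([0,1])$ define
\[
M_{\kappa,\lambda}(t):=\inf\big\{s\in[0,1]:\lambda([0,s])>\kappa([0,t])\big\},\qquad \inf\emptyset:=1.
\]
This is a Borel function of $(\kappa,\lambda,t)$, and it maps $\kappa$ to $\lambda$ when $\kappa$ has no atoms. Every Polish space is Borel isomorphic to a Borel subset of $[0,1]$. So on a Polish space a probability measure without atoms can be sent to any other probability measure by a Borel map.

\section{Selection of a transference plan}\label{S:selection}

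Let $X,\mu,\nu$ be as in Theorem \ref{T:main}, and suppose that some plan has finite cost. Theorem \ref{T:basic} and Lemma \ref{L:potential}, with $c=\rho=d_X$, give a function $u$ such that
\begin{equation}\label{E:Gu}
\text{some plan in $\Pi(\mu,\nu)$ is concentrated on $G_u$, and every such plan is optimal.}
\end{equation}
Since $d_X$ is continuous, $u$ is continuous and $G_u$ is closed.

The following lemma uses the familiar coding of a sequence of sets by a ternary expansion, which goes back to Marczewski. Series of this kind are also the usual way of constructing utility functions for partial orders.

\begin{lemma}\label{L:h}
There is an injective upper semicontinuous function $h:X\to[0,1]$ such that $x\preceq y$ implies $h(x)\le h(y)$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,\dots$ be the closed sets
\[
\{x\in X:\ u(x)+d_X(x,p)\le q\},
\]
where $q$ is rational and $p$ runs through a countable dense subset of $X$. The function
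\[
h:=\sum_{i\ge1}3^{-i}\,\one_{F_i}
\]
is upper semicontinuous. If $x\preceq y$, then for every $p$
\[
u(y)+d_X(y,p)\le u(y)+d_X(y,x)+d_X(x,p)=u(x)+d_X(x,p).
\]
So every $F_i$ that contains $x$ contains $y$, and $h(x)\le h(y)$.

If $h(x)=h(y)$, then $x$ and $y$ belong to the same sets $F_i$. By continuity, $u(x)+d_X(x,p)=u(y)+d_X(y,p)$ for all $p\in X$. The choices $p=x$ and $p=y$ give $d_X(x,y)=u(x)-u(y)=-d_X(x,y)$, whence $x=y$.
\end{proof}

\begin{proposition}\label{P:plan}
There is an optimal plan $\pi\in\Pi(\mu,\nu)$ concentrated on a $\sigma$-compact set $\Gamma\subset G_u$ with the following property:
\begin{equation}\label{E:order}
(x,y),(x',y')\in\Gamma,\quad x\preceq x'\preceq y,\quad x'\ne x\qquad\Longrightarrow\qquad h(y)\le h(y').
\end{equation}
\end{proposition}

\begin{proof}
Let $c(x,y):=1-h(x)h(y)$ on $G_u$, and $c:=+\infty$ elsewhere. This cost is lower semicontinuous, because $G_u$ is closed and $h$ is nonnegative and upper semicontinuous. By \eqref{E:Gu} we may apply Theorem \ref{T:basic} to $c$. We obtain a plan $\pi$ concentrated on a $\sigma$-compact $c$-cyclically monotone set $\Gamma\subset G_u$. By \eqref{E:Gu} again, $\pi$ is optimal for $d_X$.

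In the situation of \eqref{E:order} we have $x'\preceq y$ and $x\preceq x'\preceq y'$, so both $(x',y)$ and $(x,y')$ lie in $G_u$. The inequality $c(x,y)+c(x',y')\le c(x',y)+c(x,y')$ therefore reads
\[
\big(h(x')-h(x)\big)\big(h(y')-h(y)\big)\ge0 .
\]
The first factor is strictly positive by Lemma \ref{L:h}.
\end{proof}

\section{Evolution of sets along segments}\label{S:segments}

The next lemma is the only volume estimate that we need. It concerns the Euclidean distance alone.

\begin{lemma}\label{L:null}
Let $B\subset\R^n$ be a closed ball, let $u:B\to\R$ be $1$-Lipschitz, and let $r>0$. Let $S\subset B\times B$ be a $\sigma$-compact set such that $u(x)-u(z)=|x-z|=r$ for all $(x,z)\in S$. Put
\[
A_t:=\{(1-t)x+tz:\ (x,z)\in S\}.
\]
If $A_t\cap A_0=\emptyset$ for all $t\in(0,1)$, then $\Leb(A_0)=0$.
\end{lemma}

\begin{proof}
For $(x,z),(x',z')\in S$ write $x_t:=(1-t)x+tz$ and $x'_t:=(1-t)x'+tz'$.

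{\it Step 1. The sets $A_t$, $0<t<1$, are pairwise disjoint.}
Suppose that $p=x_t=x'_s$ with $0<s<t<1$. Since $u$ decreases at unit rate along both segments,
\[
|x-p|+|p-z'|=u(x)-u(z')\le|x-z'|.
\]
So the nonzero vectors $p-x$ and $z'-p$ have the same direction. They are positive multiples of $z-x$ and $z'-x'$, which both have length $r$. Hence $z-x=z'-x'$, and $x'=p-s(z-x)=x_{t-s}$ belongs to $A_0\cap A_{t-s}$. This is a contradiction.

{\it Step 2. For $0<t<1$, the set $A_0$ is a Lipschitz image of $A_t$.}
We have $|x-z'|+|x'-z|\ge u(x)-u(z')+u(x')-u(z)=2r$, and therefore
\[
|x-z'|^2+|x'-z|^2\ge 2r^2=|x-z|^2+|x'-z'|^2 .
\]
Expanding the squares gives $\langle z-z',x-x'\rangle\ge0$. It follows that $\langle x_t-x'_t,x-x'\rangle\ge(1-t)|x-x'|^2$, and so
\[
(1-t)\,|x-x'|\le|x_t-x'_t|.
\]
Thus $x_t\mapsto x$ is a well defined Lipschitz map of $A_t$ onto $A_0$.

{\it Step 3.} The sets in Step 1 are $\sigma$-compact and disjoint, and there are uncountably many values of $t$. So one of them is Lebesgue null. By Step 2, $A_0$ is null too.
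\end{proof}

\section{Solution to the obstacle problem}\label{S:obstacle}

\begin{proof}[Proof of Theorem \ref{T:main}]
If every plan has infinite cost, any map sending $\mu$ to $\nu$ is a solution, and one exists by Section \ref{Ss:rearr}. Otherwise take $u,h,\pi,\Gamma$ from Section \ref{S:selection}. We call $y$ a \emph{destination} of $x$ if $(x,y)\in\Gamma$.

{\it Step 1. A countable family of null sets.}
Let $q$ and $r>0$ be rational, and let $B\subset X$ be a closed Euclidean ball with rational center and radius. On $B$ the distance $d_X$ is the Euclidean one. The sets
\[
\Gamma^-:=\{(x,y)\in\Gamma:h(y)<q\},\qquad \Gamma^+:=\{(x,y)\in\Gamma:h(y)\ge q\}
\]
are respectively open and closed in $\Gamma$, hence $\sigma$-compact. Define
\[
S:=\big\{(x,z)\in B\times B:\ |x-z|=r,\ \ x\in P_1(\Gamma^-),\ \ x\preceq z\preceq y\text{ for some $y$ with }(x,y)\in\Gamma^+\big\}.
\]
This is the projection of a $\sigma$-compact set of triples $(x,z,y)$, so it is $\sigma$-compact.

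Take $(x,z)\in S$, a corresponding $y$, and a point $x'$ of the open segment from $x$ to $z$. By \eqref{E:between}, $x\preceq x'\preceq z\preceq y$. By \eqref{E:order}, every destination $y'$ of $x'$ satisfies $h(y')\ge h(y)\ge q$. So $x'\notin P_1(\Gamma^-)$, and in particular $x'\notin P_1(S)$. Lemma \ref{L:null} now gives $\Leb(P_1(S))=0$.

Let $N$ be the union of $\partial X$ and of the sets $P_1(S)$ for all choices of $q,r,B$. Then $N$ is Borel and $\mu(N)=0$.

{\it Step 2. A point with two destinations lies in $N$.}
Let $x\in X\setminus\partial X$ have two distinct destinations. Since $h$ is injective, we can name them $y^-,y^+$ and choose a rational $q$ so that $h(y^-)<q\le h(y^+)$. Since $h(x)\le h(y^-)$, we have $y^+\ne x$.

Choose $B$ as in Step 1 with $x$ in its interior, and a rational $r\in(0,|x-y^+|)$ such that $B$ contains the closed ball of center $x$ and radius $r$. By the Arzel\`a--Ascoli theorem there is a shortest curve in $X$ from $x$ to $y^+$. It contains a point $z$ with $|x-z|=r$, and $x\preceq z\preceq y^+$ by \eqref{E:between}. Hence $(x,z)\in S$ and $x\in N$.

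{\it Step 3. The map.}
The Borel set $E:=P_1(\Gamma)\setminus N$ has full $\mu$-measure, and each $x\in E$ has exactly one destination $T(x)$. For closed $F$ the set $T^{-1}(F)=E\cap P_1(\Gamma\cap(X\times F))$ is Borel. Extend $T$ by a constant outside $E$. Then $T$ is Borel and the optimal plan $\pi$ equals $(\mathrm{id},T)_\sharp\mu$.
\end{proof}

\begin{corollary}[{\cite[Section 7]{Cav}}]\label{C:convex}
Let $C\subset\R^n$ be an open convex set whose boundary is a smooth compact hypersurface, and let $X=\R^n\setminus C$. For all $\mu,\nu\in\Prob(X)$ with $\mu\ll\Leb$, the Monge problem with cost $d_X$ has a solution.
\end{corollary}

\begin{proof}
The boundary of $X$ is Lebesgue null. Each $x\in X$ has a neighborhood in $X$ which is a bi-Lipschitz image of a ball or a half-ball, so $d_X(x,x')\to0$ as $x'\to x$. For $n\ge2$ the set $X$ is connected, and the triangle inequality shows that $d_X$ is finite and continuous. Theorem \ref{T:main} applies.

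For $n=1$ the set $X$ consists of at most two half-lines. If some plan has finite cost, then $\mu$ and $\nu$ give the same mass to each half-line, and we apply Theorem \ref{T:main} on each. If not, any admissible map is a solution.
\end{proof}

For $n\ge2$, convexity was used only to know that $X$ is connected. The same proof covers the closure $X$ of any connected open set with locally Lipschitz boundary.

\section{The Monge problem in branching geodesic spaces}\label{S:abstract}

We adopt the setting of \cite{Cav}. The space $(X,d)$ is Polish, and $d_N:X\times X\to[0,+\infty]$ is a Borel geodesic distance induced by a length structure on it. By the topology axiom for length structures \cite[Section 2.4]{Cav}, convergence for $d_N$ implies convergence for $d$. Topological terms refer to $d$ unless we say otherwise. The plan $\pi\in\Pi(\mu,\nu)$ is concentrated on a $\sigma$-compact $d_N$-cyclically monotone set $\Gamma\subset\{d_N<+\infty\}$.

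In this section we use the following facts about Polish spaces \cite[Sections 17, 18, 21]{Kec}.
\begin{itemize}
\item Analytic sets are universally measurable.
\item The map $\sigma\mapsto\int g\,d\sigma$ is Borel on probability measures for every Borel $g\ge0$.
\item A finite Borel measure disintegrates along a Borel map into an essentially unique Borel family of probabilities, almost all concentrated on the corresponding fibers.
\item (Jankov--von Neumann) An analytic subset of a product contains the graph of a universally measurable function defined on its first projection.
\end{itemize}

\subsection{Partition of the transport set}

The following definitions come from \cite[Sections 3 and 5]{Cav}.
\begin{itemize}
\item $\Gamma'$ is the set of pairs $(w_0,z_I)$ arising from families $(w_0,z_0),\dots,(w_I,z_I)\in\Gamma$ for which \eqref{E:cm}, with $c=d_N$, is an equality.
\item $G$ is the set of pairs $(x,y)$ such that $d_N(w,x)+d_N(x,y)+d_N(y,z)=d_N(w,z)$ for some $(w,z)\in\Gamma'$. If moreover $x\ne y$, we call $y$ a successor of $x$, and $x$ a predecessor of $y$.
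\item $\TT_e$ is the set of points with a predecessor or a successor, and $\TT$ is the set of points with both.
\item $H$ is the set of pairs $(x,y)\in\TT_e\times\TT_e$ joined by a finite sequence whose consecutive pairs lie in $G\cup G^{-1}$ and whose intermediate points lie in $\TT$. We write $H(x):=\{y:(x,y)\in H\}$.
\item For $A\subset\TT_e$ and $t\ne0$, $A_t$ is the set of $y$ such that, for some $x\in A$, $d_N(x,y)=|t|$ and $y$ is a successor of $x$ (if $t>0$) or a predecessor of $x$ (if $t<0$).
\end{itemize}
These sets are built by projections and countable unions and intersections. So they are analytic, provided $A$ is. Clearly $\Gamma\subset\Gamma'\subset G$, the distance $d_N$ is finite on $G$ and on $H$, and $H$ restricts to an equivalence relation on $\TT$.

\begin{assumption}\label{A:1}
For every $x\in\TT$:
\begin{itemize}
\item[(a)] for all $r>0$, the intersection of $H(x)$ with the $d_N$-closure of $\{d_N(x,\cdot)<r\}$ is closed;
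\item[(b)] for some open $d$-ball $U$ centered at $x$, the function $d_N(x,\cdot)$ is bounded on $H(x)\cap\overline U$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{A:2}
For every analytic $A\subset\TT_e$ there are $C>0$ and nonzero numbers $t_i\to0$ such that $\mu(A_{t_i})\ge C\mu(A)$.
\end{assumption}

The first part of the next lemma adapts the classical argument that locally closed orbits are countably separated (compare \cite{Eff}). The second part follows \cite[Section 5]{Cav}.

\begin{lemma}\label{L:quotient}
Under Assumption \ref{A:1} there is a universally measurable $f:\TT\to[0,1]$ whose nonempty level sets are the equivalence classes of $H$. Under Assumption \ref{A:2}, $\mu(\TT_e\setminus\TT)=0$.
\end{lemma}

\begin{proof}
Let $\{V_i\}_{i\ge1}$ be a base of the topology, and let $E_i$ be the union of the classes that meet $V_i$. The sets $E_i$ are analytic, and $f:=\sum_i3^{-i}\one_{E_i}$ is constant on each class. If $f(x)=f(x')$, then the classes of $x$ and $x'$ have the same closure. Take $U$ as in (b); by (a), the set $H(x)\cap\overline U$ is closed. The class of $x'$ has a point $p$ in $U$, and $p$ is a limit of points of $H(x)\cap U$. So $p\in H(x)\cap\TT$, and the two classes coincide.

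The set $\TT_e\setminus\TT$ splits into the points with no predecessor and the points with no successor. Let $A$ be a compact subset of one of these two universally measurable sets. For $t\ne0$ we have
\[
A_t\subset\{y\notin A:\ d_N(x,y)\le|t|\text{ for some }x\in A\}.
\]
Since $A$ is closed for $d_N$, the analytic sets on the right decrease to $\emptyset$ as $|t|\downarrow0$. Hence $\mu(A_t)\to0$, and Assumption \ref{A:2} forces $\mu(A)=0$. Inner regularity concludes the proof.
\end{proof}

We change $f$ on a $\mu$-null set so that it is the restriction of a Borel function on $X$. Disintegration along $(x,y)\mapsto f(x)$ gives
\[
\pi\llcorner_{\TT\times X}=\int\pi_\alpha\,m(d\alpha),\qquad m:=f_\sharp(\mu\llcorner_\TT).
\]
Let $\mu_\alpha,\nu_\alpha$ be the marginals of $\pi_\alpha$. For $m$-a.e.\ $\alpha$ we have $\pi_\alpha(\Gamma)=1$, the measure $\mu_\alpha$ is concentrated on a single class, and $f=\alpha$ holds $\mu_\alpha$-a.e. By uniqueness of disintegration these are the conditional measures of \cite{Cav}, with the classes labelled by real numbers.

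\subsection{Construction of the map}

The last assumption combines Assumption 3 of \cite{Cav} with the three conditions that accompany it in \cite[Proposition 6.2]{Cav}.

\begin{assumption}\label{A:3}
For $m$-a.e.\ $\alpha$ there are two families $\{K_t\}_{t\in[0,1]}$ and $\{Q_s\}_{s\in[0,1]}$, each made of disjoint sets, with $K_t\times Q_s\subset G$ for $t\le s$. The functions $k$ and $l$, equal to $t$ on $K_t$ and to $s$ on $Q_s$ respectively, are almost everywhere defined and measurable for $\mu_\alpha$ and $\nu_\alpha$ respectively. In the corresponding disintegrations
\[
\mu_\alpha=\int\mu^t\,\kappa(dt),\qquad \nu_\alpha=\int\nu^s\,\lambda(ds),\qquad \kappa:=k_\sharp\mu_\alpha,\quad\lambda:=l_\sharp\nu_\alpha,
\]
the measure $\kappa$ has no atoms, $\mu^t$ has no atoms for $\kappa$-a.e.\ $t$, and
\begin{equation}\label{E:dom}
\kappa([0,t])\ge\lambda([0,t])\quad\text{for $\kappa$-a.e.\ }t.
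\end{equation}
\end{assumption}

No measurable dependence of these families on $\alpha$ is assumed. This is the reason for the selection in Step 3 below.

\begin{proof}[Proof of Theorem \ref{T:abstract}]
From now on only the Borel structure of $X$ matters, so we regard $X$ as a Borel subset of $[0,1]$. In Steps 1 and 2 we fix $\alpha$ outside an $m$-null set.

{\it Step 1. A map on one class.}
The map $\psi:=M_{\kappa,\lambda}$ sends $\kappa$ to $\lambda$, and \eqref{E:dom} gives $\psi(t)\ge t$ for $\kappa$-a.e.\ $t$. Consider the map of Knothe--Rosenblatt type
\[
T_\alpha(x):=M_{\mu^{t},\,\nu^{\psi(t)}}(x),\qquad\text{where }t=k(x).
\]
For $\kappa$-a.e.\ $t$ it sends $\mu^t$, which is concentrated on $K_t$, to $\nu^{\psi(t)}$, which is concentrated on $Q_{\psi(t)}$. So the plan $(\mathrm{id},T_\alpha)_\sharp\mu_\alpha$ belongs to $\Pi(\mu_\alpha,\nu_\alpha)$ and is concentrated on $G$.

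{\it Step 2. Its cost.}
Let $D$ be the Borel set of points at finite $d_N$-distance from a fixed point of the class. Then $\pi_\alpha$ is concentrated on $\Gamma\cap D^2$, and Lemma \ref{L:potential} gives $u:D\to\R$ with $\Gamma\cap D^2\subset G_u$. We claim that $G\cap D^2\subset G_u$.

Let $(x,y)\in G\cap D^2$, and let $(w_i,z_i)\in\Gamma$, $0\le i\le I$, be a family that produces this pair in the definitions of $G$ and $\Gamma'$. All these points lie in $D$, and
\[
\sum_{i=0}^I d_N(w_{i+1},z_i)=\sum_{i=0}^I d_N(w_i,z_i)=\sum_{i=0}^I\big(u(w_{i+1})-u(z_i)\big).
\]
Since $u$ is $1$-Lipschitz, the first and last sums agree term by term. The term $i=I$ gives
\[
u(w_0)-u(z_I)=d_N(w_0,z_I)=d_N(w_0,x)+d_N(x,y)+d_N(y,z_I),
\]
which forces $u(x)-u(y)=d_N(x,y)$. This proves the claim. By Lemma \ref{L:potential}, both $\pi_\alpha$ and $(\mathrm{id},T_\alpha)_\sharp\mu_\alpha$ are optimal, so they have the same cost.

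{\it Step 3. Gluing.}
Enumerate the polynomials with rational coefficients as $p_1,p_2,\dots$. A plan $\sigma$ is induced by a Borel map if and only if
\begin{equation}\label{E:graph}
\inf_j\int|y-p_j(x)|\,d\sigma=0.
\end{equation}
Indeed, the $p_j$ are dense in $L^1$ of the first marginal; conversely, \eqref{E:graph} makes $y$ a $\sigma$-a.e.\ limit of Borel functions of $x$.

Consider the pairs $(\alpha,\sigma)$ such that $\sigma\in\Pi(\mu_\alpha,\nu_\alpha)$, $\int d_N\,d\sigma=\int d_N\,d\pi_\alpha$, and \eqref{E:graph} holds. They form a Borel set, whose section over $m$-a.e.\ $\alpha$ is nonempty by Steps 1 and 2. The Jankov--von Neumann theorem gives a selection $\alpha\mapsto\sigma_\alpha$, which is Borel outside an $m$-null set. The measure $\sigma:=\int\sigma_\alpha\,m(d\alpha)$ has the same marginals and the same cost as $\pi\llcorner_{\TT\times X}$.

Let $j(\alpha,i)$ be the first index $j$ with $\int|y-p_j(x)|\,d\sigma_\alpha<2^{-i}$. Since $f(x)=\alpha$ holds $\sigma_\alpha$-a.e.,
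\[
\int|y-p_{j(f(x),i)}(x)|\,d\sigma\le2^{-i}.
\]
So $\sigma$ is induced by the map $T(x):=\lim_i p_{j(f(x),i)}(x)$, defined $\mu$-a.e.\ on $\TT$.

Finally, $\mu(\TT_e\setminus\TT)=0$ by Lemma \ref{L:quotient}, and $(x,y)\in\Gamma$ with $x\notin\TT_e$ implies $y=x$. We set $T(x):=x$ outside $\TT$ and modify $T$ on a $\mu$-null set to make it Borel. This is the required map.
\end{proof}

\subsection{Example}

Inequality \eqref{E:dom} is a hypothesis of the precise statement in \cite[Section 6]{Cav}, but it is not spelled out in the summary in the introduction of that paper. It cannot be omitted.

Let $X=([-1,0]\times\{0\})\cup([0,1]\times[-1,1])$, with the Euclidean distance $d$. Define the comb distance between $(a,b)$ and $(a',b')$ by $d_N=|b|+|a-a'|+|b'|$ if $a\ne a'$, and $d_N=|b-b'|$ if $a=a'$. Let $\Gamma=G_u$ with $u(a,b)=-a-|b|$. Let $\mu$ be the length measure on $[0,1]\times\{0\}$, and let $\pi$ send $(a,0)$ to $(a,1)$ and to $(a,-1)$ with equal probabilities.

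Here $H(x)=X$ for all $x\in\TT$, and $d_N$ is bounded and lower semicontinuous, so Assumption \ref{A:1} holds. Assumption \ref{A:2} follows from $\mu(A_t)\ge\mu(A)-t$ for $t>0$. Take $l\equiv0$, and let $k(a,0)$ be the number formed by the binary digits of $a$ in even position, discarding the null set where it vanishes. Then all of Assumption \ref{A:3} holds except \eqref{E:dom}. However, $d_N((a,0),(a',\pm1))=1+|a-a'|$. So $\pi$ is the only plan of cost $1$ between its marginals, and it is not induced by a map.

\appendix
\section{Notation}

\begin{tabbing}
\hspace{3.4cm}\=\kill
$\Prob(X)$, $\Pi(\mu,\nu)$ \> Borel probability measures on $X$; plans with marginals $\mu,\nu$\\
$T_\sharp\mu$, $\mu\llcorner_A$ \> image of $\mu$ under $T$; restriction of $\mu$ to $A$\\
$\Leb$, $P_1$ \> Lebesgue measure; projection on the first factor\\
$d_X$ \> length distance of a closed set $X\subset\R^n$\\
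$G_u$, $\preceq$ \> partial order defined by the potential $u$, see \eqref{E:between}\\
$M_{\kappa,\lambda}$ \> monotone rearrangement, Section \ref{Ss:rearr}\\
$h$ \> injective increasing function, Lemma \ref{L:h}\\
$G$, $\TT$, $\TT_e$, $H$ \> oriented rays, transport sets and chains of rays, Section \ref{S:abstract}\\
$G^{-1}$ \> the set $\{(x,y):(y,x)\in G\}$
\end{tabbing}

\end{document}
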